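\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\degi}{\deg_{\mathrm{i}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Zeta functions of dynamically affine maps]{A short proof of the zeta function dichotomy for dynamically affine maps}
\author{Claude}
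\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski, Cornelissen and Houben proved that the Artin--Mazur zeta function of a dynamically affine map of the projective line in positive characteristic is either rational or, up to a root of a rational function, has a natural boundary. They also proved that the tame zeta function is always a root of a rational function. We give a short proof of both results. Expanding the reciprocal of the inseparable degree in regular characters of finite groups writes the zeta function as a product of powers of rational functions, and every assertion can be read off from this product. The proof covers Kummer varieties as well, and the same product removes the dominant root hypothesis from the conditional theorem of these authors.
\end{abstract}

\maketitle

\section{Introduction}

Dynamically affine maps are finite quotients of affine self-maps of algebraic groups. They include power maps, Chebyshev and Latt\`es maps, and additive polynomials. This paper gives a simpler proof of the main theorem of \cite{BCH} about their zeta functions over an algebraically closed field $K$ of characteristic $p>0$. We start with an example that shows the mechanism.

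\subsection{An example}
Let $p=3$, let $f(x)=x^2-2$, and let $f_n$ count the distinct fixed points of $f^n$ on $\PP^1$. Substituting $x=y+y^{-1}$ gives
\[
f_n=1+\tfrac12(2^n-1)\,|2^n-1|_3+\tfrac12(2^n+1)\,|2^n+1|_3 .
\]
Now write $|a|_3=1-\sum 2\cdot3^{-m}$, where $m\geqslant1$ runs over the integers with $3^m\mid a$. This leads to
\[
\exp\sum_{n\geqslant1}f_n\frac{z^n}{n}
=\frac1{(1-z)(1-2z)}\prod_{j\geqslant0}\left(\frac{1-(2z)^{3^j}}{1+z^{3^j}}\right)^{1/3^{2j+1}}.
\]
The exponents are positive and summable, so the product has a dense set of radial zeros on the circle $|z|=1/2$ and cannot be continued across it. The factors with $j\geqslant1$ are series in $z^3$, so they disappear if we sum only over $n$ prime to $3$. We will obtain a product with these two features in general, without having to compute its factors.

\subsection{Which maps are considered?}
A self-map is \emph{confined} if each of its iterates has finitely many fixed points. Following \cite[\S6.8]{ADS} as modified in \cite{BCH}, a confined morphism $f\colon V\to V$ of a variety over $K$ is \emph{dynamically affine} if it comes with the following data:
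\begin{enumerate}[(i)]
\item a connected commutative algebraic group $G$ (smooth, of positive dimension) and a finite group $\G\subseteq\Aut(G)$;
\item an identification of $\G\backslash G$ with a dense open subset $U\subseteq V$, with quotient map $\pi\colon G\to U$;
\item a map $\psi(x)=\sigma(x)+h$ satisfying $f\pi=\pi\psi$, where $\sigma\in\End(G)$ is a confined isogeny and $h\in G(K)$.
\end{enumerate}
The map $f$ is \emph{coseparable} if the isogenies $\sigma^n-1$, $n\geqslant1$, are all separable. We put $d=\deg\sigma$.

\subsection{Fixed points and zeta functions}
With $f_n$ the number of fixed points of $f^n$ in $V(K)$, the Artin--Mazur zeta function \cite{AM} and its tame version \cite{BC} are
\[
\zeta_f(z)=\exp\sum_{n\geqslant1}f_n\frac{z^n}{n},\qquad
\zeta_f^*(z)=\exp\sum_{p\nmid n}f_n\frac{z^n}{n}.
\]
A power series is \emph{root-rational} if some positive integral power of it is rational, and \emph{holonomic} if it solves a nonzero linear differential equation over $\CC(z)$. Its circle of convergence is a \emph{natural boundary} if it continues holomorphically across no point of that circle. The relevant earlier results are as follows.
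\begin{itemize}[leftmargin=*]
\item[$-$] \emph{The projective line.} Bridy \cite{Bridy} used automata to decide when $\zeta_f$ is rational and when it is transcendental, for $f$ dynamically affine. Byszewski, Cornelissen and Houben \cite{BCH} strengthened transcendence to a natural boundary statement and treated $\zeta_f^*$.
\item[$-$] \emph{Solenoids.} Everest, Stangoe and Ward \cite[Prop.~2]{ESW} found a natural boundary for one particular map by exhibiting a dense set of zeros. Bell, Miles and Ward \cite{BMW} treated a large class of such maps.
\item[$-$] \emph{Algebraic groups.} For endomorphisms of abelian varieties, the dichotomy was proved in \cite{BC} under a dominant root assumption, which Baril Boudreau, Holmes and Nguyen \cite{BHN} removed by means of the Subspace Theorem. The monograph \cite{Book} treats general algebraic groups using the P\'olya--Carlson criterion of \cite{BGNS}; its class of systems does not contain all dynamically affine maps.
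\end{itemize}

\subsection{Main results}

\begin{introtheorem}\label{thm:A}
Let $f\colon\PP^1\to\PP^1$ be dynamically affine.
\begin{enumerate}[\textup{(}i\textup{)}]
\item For coseparable $f$, the function $\zeta_f$ is rational. For all other $f$, it has radius of convergence $1/d$ and a natural boundary along $|z|=1/d$; in particular, it is not holonomic.
\item The function $\zeta_f^*$ is always root-rational. Equivalently, it is algebraic and solves an equation $F'=RF$ with $R\in\CC(z)$.
\end{enumerate}
\end{introtheorem}

This is \cite[Thm.~A]{BCH}, except that the statement there allows a root-rational factor in front of the function with a natural boundary. Here that factor is $1$. The same proof gives \cite[Thm.~B]{BCH}.

\begin{introtheorem}\label{thm:B}
Let $A$ be an abelian variety of dimension $g\geqslant1$, and let $f$ be the map induced on $\{\pm1\}\backslash A$ by multiplication by an integer $a\geqslant2$. Then $\zeta_f^*$ is root-rational. If $p\mid a$, then $\zeta_f$ is rational. If $p\nmid a$, it has a natural boundary along $|z|=a^{-2g}$ and is not holonomic.
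\end{introtheorem}

The proof in \cite{BCH} sorts the isogenies $\sigma^n-\g$ by inseparable degree, obtains an infinite product, and then evaluates its tail exactly. The evaluation needs a commutation lemma and lifting-the-exponent formulas, whose shape depends on the characteristic of $\End(G)$. The two resulting series are studied through Mahler-type functional equations, and the conclusion is transferred back from the logarithmic derivative \cite[Prop.~4.3, Lemmas 4.10 and 4.13]{BCH}. Rationality of the individual terms is checked by separate computations over subgroups of $\G$, using the structure of $\End(G)$ \cite[Prop.~5.8]{BCH}.

Two observations replace all of these steps. First, after summation by parts the exponents in the product have \emph{one sign}, so no cancellation can occur and the tail need not be evaluated. Second, each factor is then the $L$-function of a \emph{virtual character} of the semigroup $\bigcup_n\G\sigma^n$, and is rational for a formal reason in which commutativity plays no role.

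Several ingredients are borrowed, although we prove them here. The fixed point count is Bridy's \cite[Lemma 2.4]{Bridy}. The ideals $I_m$ below occur in \cite{Bridy,BCH}, and the integers $s_m$ and the product that we rearrange come from \cite{BCH}. Lemma \ref{lem:artin} is the classical computation of a ramified local factor of an Artin $L$-function. The use of dense zeros follows \cite{ESW}. We quote only textbook facts about algebraic groups and linear differential equations.

Section \ref{sec:gen} collects generalities on power series. Section \ref{sec:hyp} states the three properties of $f$ that we use, Section \ref{sec:proof} derives the conclusions from them, and Section \ref{sec:ver} checks them in the two cases above. The appendix, which is not needed for Theorems \ref{thm:A} and \ref{thm:B}, proves the conditional theorems of \cite{BCH} without their dominant root hypothesis.

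\section{Generalities}\label{sec:gen}

All series $F$ in this section have constant term $1$, and $F^c$ means $\exp(c\log F)$.

\subsection*{Tame parts}
Define $F^*$ by deleting from $\log F$ the terms of degree divisible by $p$. This operation respects products and powers, and it sends every series in $z^p$ to $1$. It sends rational functions to root-rational ones, because
\[
(1-\lambda z)^*=(1-\lambda z)(1-\lambda^pz^p)^{-1/p}.
\]

\subsection*{Differential equations}
A linear differential equation over $\CC(z)$ has finitely many singular points. A convergent holonomic series therefore continues analytically along all but finitely many rays from $0$, and has no natural boundary.

The equivalence in Theorem \ref{thm:A}(ii) holds for any $F$, by the following argument from \cite[Lemma 2.3]{BCH}. A root-rational $F$ is algebraic, and $F'/F$ is rational. Conversely, suppose that $F'=RF$ with $R\in\CC(z)$, and that $F^t+\dots+a_0=0$ is the minimal equation of $F$ over $\CC(z)$. Its derivative $tRF^t+\dots+a_0'=0$ must be $tR$ times that equation. Hence $a_0'=tRa_0$, and $F^t/a_0$ is constant.

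\subsection*{Natural boundaries}

\begin{lemma}\label{lem:zeros}
Let $(s_m)$ be an unbounded sequence of positive integers, and let $c_m>0$ with $c=\sum c_m<\infty$. Then $P(z)=\prod_m(1-z^{s_m})^{c_m}$ is holomorphic for $|z|<1$ and has the unit circle as a natural boundary.
\end{lemma}

\begin{proof}
The series for $\log P$ converges locally uniformly in the disc, and there $|P(z)|\leqslant2^c|1-z^{s_m}|^{c_m}$ for each $m$. So $P$ tends radially to $0$ at all $s_m$-th roots of unity. As $m$ varies, these are dense in the circle. A continuation across an arc would thus have non-isolated zeros, which is impossible since $P(0)=1$.
\end{proof}

\section{Statement of the hypotheses}\label{sec:hyp}

For a dynamically affine map $f\colon V\to V$, put
\[
M_n=\G\sigma^n\subseteq\End(G),\qquad M=\bigcup_{n\geqslant1}M_n .
\]
The following lemma (compare \cite[Prop.~6.77]{ADS}) shows that $M$ is a semigroup.

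\begin{lemma}\label{lem:M}
Each $M_n$ has $|\G|$ elements, and right multiplication by any element of $M_k$ is a bijection $M_n\to M_{n+k}$.
\end{lemma}

\begin{proof}
Let $\g\in\G$. We have $\pi\psi\g=f\pi\g=\pi\psi$, and the fibres of $\pi$ are the $\G$-orbits. So the closed sets $\{x\mid\psi\g x=\g'\psi x\}$, $\g'\in\G$, cover $G$. By irreducibility, $\psi\g=\g'\psi$ for some $\g'$. Subtracting the value at $0$ gives $\sigma\g=\g'\sigma$, and hence $M_nM_k\subseteq M_{n+k}$. Both claims follow, since surjective maps can be cancelled on the right.
\end{proof}

The first two hypotheses are these; the second is (H2) of \cite{BCH}.
\begin{enumerate}
\item[\textbf{(P1)}] The set $V\setminus U$ is finite.
\item[\textbf{(P2)}] There is a subring $\RR\subseteq\End(G)$ containing $\sigma$ and $\G$, whose nonzero elements are isogenies, and on which $v=\log_p\degi$ satisfies $v(\alpha+\beta)\geqslant\min\{v(\alpha),v(\beta)\}$.
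\end{enumerate}
Here $\degi$ is the inseparable degree, and $v(0)=\infty$. Assume (P2). Since $\degi$ is multiplicative, the sets
\[
I_m=\{\alpha\in\RR\mid v(\alpha)\geqslant m\}
\]
are two-sided ideals with $I_jI_m\subseteq I_{j+m}$. Also $p\in I_1$, because multiplication by $p$ has zero differential. The confined map $\sigma$ has infinite order, so $1\notin M$. Thus $\tau-1$ is an isogeny for each $\tau\in M$, and
\begin{equation}\label{eq:ker}
\#\ker(\tau-1)=D(\tau)w(\tau),\quad\text{where }D(\tau)=\deg(\tau-1),\ \ w(\tau)=p^{-v(\tau-1)}.
\end{equation}

A \emph{character} of $M$ is the trace of a multiplicative map from $M$ to a complex matrix algebra. A \emph{virtual character} is a difference of two characters. By taking direct sums and tensor products, one sees that virtual characters form a ring.
\begin{enumerate}
\item[\textbf{(P3)}] The function $D$ is a virtual character, and $D(\tau)=\deg\tau+O((\deg\tau)^\theta)$ on $M$ for some $0\leqslant\theta<1$.
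\end{enumerate}

\begin{theorem}\label{thm:gen}
Assume \textup{(P1)--(P3)}. Then $\zeta_f^*$ is root-rational. If $f$ is coseparable, then $\zeta_f$ is rational. If not, then $\zeta_f$ converges for $|z|<1/d$ and has a natural boundary along $|z|=1/d$.
\end{theorem}

\section{Proof of Theorem \ref{thm:gen}}\label{sec:proof}

Of the three hypotheses, the lemmas in this section use only (P2).

\subsection*{Preliminary results on averages}
For a function $\varphi\colon M\to\CC$, write
\[
\av{\varphi}_n=\frac1{|\G|}\sum_{\tau\in M_n}\varphi(\tau),\qquad
L(\varphi)=\exp\sum_{n\geqslant1}\av{\varphi}_n\frac{z^n}{n}.
\]
Since $f(U)\subseteq U$, a periodic orbit $O$ either lies in $U$ or avoids it. Let $B(z)=\prod_O(1-z^{|O|})^{-1}$ be the contribution to $\zeta_f$ of the orbits that avoid $U$.

\begin{lemma}\label{lem:count}
We have $\zeta_f=B\cdot L(Dw)$.
\end{lemma}

\begin{proof}
Count the pairs $(\g,x)\in\G\times G(K)$ with $\g\psi^n(x)=x$. A point $x$ occurs exactly when $f^n$ fixes $\pi(x)$, and then the admissible $\g$ form a coset of the stabiliser of $x$. So each fixed point of $f^n$ in $U$ accounts for $|\G|$ pairs. For given $\g$, the admissible $x$ form a fibre of the isogeny $\g\sigma^n-1$. By \eqref{eq:ker}, $f^n$ therefore has $\av{Dw}_n$ fixed points in $U$.
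\end{proof}

\begin{lemma}\label{lem:artin}
If $\chi$ is a virtual character of $M$, then $L(\chi)$ is rational.
\end{lemma}

\begin{proof}
We may assume that $\chi=\tr\rho$ with $\rho$ multiplicative. Let $X_n$ be the average of $\rho$ over $M_n$. Lemma \ref{lem:M} gives $X_{n+1}=X_n\rho(\tau)$ for every $\tau\in M_1$. Averaging over $\tau$, we get $X_{n+1}=X_nX_1$. Hence $X_n=X_1^n$ and $L(\chi)=\det(1-zX_1)^{-1}$.
\end{proof}

\subsection*{A preliminary result on finite quotients}

\begin{lemma}\label{lem:Q}
Suppose that $f$ is not coseparable. For $m\geqslant1$, the image $Q_m$ of $M$ in $\RR/I_m$ is a finite group of units. Let $\chi_m$ be its regular character, viewed on $M$, so that $\chi_m(\tau)$ is $|Q_m|$ if $\tau\equiv1\bmod I_m$ and $0$ otherwise. There are positive integers $s_m$ with $\ord_p(s_m)\to\infty$ such that
\begin{equation}\label{eq:reg}
\av{\chi_m}_n=s_m\ \text{ if }s_m\mid n,\qquad
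\chi_m=0\text{ on }M_n\ \text{ if }s_m\nmid n.
\end{equation}
\end{lemma}

\begin{proof}
By assumption, some power $u=\sigma^k$ lies in $1+I_1$, and we may take $k$ divisible by $|\G|$. If $x\in I_j$ with $j\geqslant1$, then
\[
(1+x)^p-1\in px+x^2\RR\subseteq I_{j+1}.
\]
So $u$ has finite order $q_m$ modulo $I_m$, and $q_m$ is a power of $p$. Moreover $q_m\to\infty$, because $v(u^q-1)$ is finite for every $q\geqslant1$.

Now work modulo $I_m$, and let $\overline\G$ be the image of $\G$. As $\sigma$ has finite order, $Q_m=\bigcup_n\overline\G\sigma^n$ is a finite semigroup of units, hence a group. Let $s_m\geqslant1$ be minimal with $\sigma^{s_m}\in\overline\G$. Then $|Q_m|=s_m|\overline\G|$, and the coset $\overline\G\sigma^n$ contains $1$ exactly when $s_m\mid n$. The map from $M_n$ onto this coset has fibres of equal size, which gives \eqref{eq:reg}. Finally, $u^{s_m}=(\sigma^{s_m})^k=1$ in $Q_m$, so $q_m\mid s_m$.
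\end{proof}

\subsection*{The product formula and the end of the proof}
By (P1), the function $B$ is rational, and it has no zeros or poles in $|z|<1$.

Suppose first that $f$ is coseparable. A congruence $\g\sigma^n\equiv1\bmod I_1$ would give $\sigma^{n|\G|}\equiv1\bmod I_1$, which is excluded. So $w=1$, and $\zeta_f=B\cdot L(D)$ is rational by Lemmas \ref{lem:count} and \ref{lem:artin}. Consequently $\zeta_f^*$ is root-rational.

Suppose from now on that $f$ is not coseparable. The telescoping identity $p^{-j}=1-\sum_{m=1}^j(p-1)p^{-m}$ says that
\begin{equation}\label{eq:w}
w=1-\sum_{m\geqslant1}c_m\chi_m,\qquad c_m=\frac{p-1}{p^m|Q_m|}.
\end{equation}
The sum is finite on each $M_n$, and the $c_m$ are positive rational numbers with $\sum c_m\leqslant1$. Lemma \ref{lem:count} now gives the formal identity
\begin{equation}\label{eq:product}
\zeta_f=B\cdot L(D)\cdot\prod_{m\geqslant1}L(D\chi_m)^{-c_m}.
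\end{equation}

\emph{The tame zeta function.} By (P3) and Lemma \ref{lem:artin}, $L(D)$ and all the $L(D\chi_m)$ are rational. By \eqref{eq:reg}, $L(D\chi_m)$ is a series in $z^{s_m}$, and so a series in $z^p$ when $m$ is large. Taking tame parts in \eqref{eq:product} leaves finitely many root-rational factors. Hence $\zeta_f^*$ is root-rational.

\emph{The natural boundary.} Since $\sigma$ has finite order modulo every $I_m$, the function $D\geqslant1/w$ is unbounded, and (P3) forces $d\geqslant2$. Write $D=\deg+\varepsilon$. On $M_n$ we have $\deg=d^n$, so \eqref{eq:reg} gives $L(\chi_m\deg)=(1-(dz)^{s_m})^{-1}$. By Lemma \ref{lem:count} and \eqref{eq:w},
\[
(1-dz)\,\zeta_f(z)=B\cdot L(\varepsilon w)\cdot\prod_{m\geqslant1}\bigl(1-(dz)^{s_m}\bigr)^{c_m}.
\]
By Lemma \ref{lem:zeros}, the infinite product is holomorphic for $|z|<1/d$ and has a natural boundary along $|z|=1/d$. Since $0<w\leqslant1$, we have $\av{\varepsilon w}_n=O(d^{\theta n})$. Thus $B\cdot L(\varepsilon w)$ is holomorphic and zero-free on the larger disc $|z|<d^{-\theta}$, and the theorem follows. \qed

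\section{Verification of the hypotheses}\label{sec:ver}

By Theorem \ref{thm:gen} and the facts on differential equations in Section \ref{sec:gen}, it remains to check (P1)--(P3).

\begin{proof}[Proof of Theorem \ref{thm:A}]
Hypothesis (P1) holds because $U$ is dense and open in $\PP^1$.

For (P2), take $\RR=\End(G)$. As $\dim G=1$, every nonzero $\alpha\in\RR$ is an isogeny. By translation, $\alpha$ has the same ramification index at all points of its kernel, and this index is therefore $\deg\alpha/\#\ker\alpha=\degi\alpha$. In other words, $\degi\alpha=\ord_0(t\circ\alpha)$ for a uniformiser $t$ at $0$. The function $t(x+y)$ lies in the maximal ideal $(t(x),t(y))$ of the local ring of $G\times G$ at the origin. Pulling back along $(\alpha,\beta)$ gives the inequality in (P2).

For (P3), recall that a connected one-dimensional algebraic group is $\Ga$, $\Gm$ or an elliptic curve $E$ (see \cite[Thm.~1.1]{Conrad} and \cite[Thm.~3.4.9]{Springer}). For an endomorphism $\tau\neq0,1$, we have
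\[
\deg(\tau-1)=
\begin{cases}
\deg\tau&\text{if }G=\Ga,\\
\deg\tau-\sgn\tau&\text{if }G=\Gm,\\
\deg\tau-\tr\tau+1&\text{if }G=E.
\end{cases}
\]
Indeed, in the first case $\tau$ is an additive polynomial, and in the second it is an integer, with $\deg\tau=|\tau|$. In the third, the trace is taken on the rank two Tate module $T_\ell E$ for a prime $\ell\neq p$, on which the determinant of an endomorphism is its degree \cite[Prop.~III.8.6]{AEC}. We fix an embedding $\Q_\ell\hookrightarrow\CC$. The functions $\deg$, $\sgn$, $\tr$ and $1$ are then characters, so $D$ is a virtual character. Finally, $|\tr\tau|\leqslant2\sqrt{\deg\tau}$, since
\[
x^2-xy\tr\tau+y^2\deg\tau=\deg(x-y\tau)\geqslant0\qquad(x,y\in\Z).
\]
So (P3) holds with $\theta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Here $U=V$, and we take $\RR=\Z$. Multiplication by $b\neq0$ is an isogeny of degree $b^{2g}$, separable exactly when $p\nmid b$ \cite[\S6]{Mumford}. Hence $v(b)=v(p)\ord_p(b)$, which gives (P2). The binomial expansion of $D(\tau)=(\tau-1)^{2g}$ gives (P3) with $\theta=1-1/(2g)$. We have $d=a^{2g}$, and $f$ is coseparable exactly when $p$ divides no $a^n-1$, that is, when $p\mid a$.
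\end{proof}

\appendix

\section{The conditional theorems without a dominant root}

Theorems 3.5 and 3.6 of \cite{BCH} concern an arbitrary $V$ and rest on hypotheses (H1)--(H4). In our notation, (H1) says that $B$ is rational, and (H2) is (P2). Hypothesis (H3) asks for the rationality of $L(D)$ and, if $f$ is not coseparable, of
\[
H_m(z)=\exp\Biggl(\frac1{|\G_m|}\sum_{n\geqslant1}\sum_{\g\in\G_m}\deg(\sigma^{s_mn}-\g\g_m^n)\frac{z^n}{n}\Biggr)\qquad(m\geqslant1).
\]
Here $\G_m=\G\cap(1+I_m)$, and $\g_m\in\G$ is congruent to $\sigma^{s_m}$ modulo $I_m$. The elements of $\G$ congruent to $\sigma^{s_mn}$ form the coset $\G_m\g_m^n$, and $|Q_m|/|\G|=s_m/|\G_m|$. Therefore
\[
H_m(z^{s_m})=L(D\chi_m).
\]
Hypothesis (H4) asks that $f$ is not coseparable and that a certain linear recurrence has a unique dominant root. We show that the second condition is superfluous. For endomorphisms of abelian varieties this is known from \cite{BHN}; the argument below needs no diophantine approximation.

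\begin{theorem}
Assume \textup{(H1)--(H3)}. Then $\zeta_f^*$ is root-rational. If $f$ is coseparable, then $\zeta_f$ is rational. If not, then $\zeta_f$ is not holonomic, and $\zeta_f=S\cdot T$, where $S$ is root-rational and the circle of convergence of $T$ is a natural boundary.
\end{theorem}

\begin{proof}
In Section \ref{sec:proof}, the first two assertions were deduced from (P2) and the rationality of $B$, $L(D)$ and the $L(D\chi_m)$ alone. It remains to prove the last one.

Take $m$ so large that $\G_m=\{1\}$. Then each $M_{s_mn}$ contains exactly one element of $1+I_m$. If $\tau_m$ is this element for $n=1$, then it is $\tau_m^n$ for every $n$, and $H_m(z)=\exp\sum_nD(\tau_m^n)z^n/n$. Among these $m$, choose $m_0$ for which $H_m$ has the fewest distinct zeros and poles in $\CC$. Put $s=s_{m_0}$ and write
\[
H_{m_0}(z)=\prod_i(1-\lambda_iz)^{-\mu_i},\qquad\text{so that}\qquad D(\tau_{m_0}^n)=\sum_i\mu_i\lambda_i^n.
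\]
Here the $\lambda_i\in\CC^\times$ are distinct, $|\lambda_1|$ is maximal, and the $\mu_i$ are nonzero integers. The product is not empty, since $D>0$.

For $m\geqslant m_0$ we have $\tau_m=\tau_{m_0}^{e_m}$, where $e_m=s_m/s$ is the order of $\tau_{m_0}$ modulo $I_m$. As in the proof of Lemma \ref{lem:Q}, the $e_m$ are powers of $p$ tending to infinity. It follows that $H_m(z)=\prod_i(1-\lambda_i^{e_m}z)^{-\mu_i}$. By the choice of $m_0$, no quotient $\lambda_i/\lambda_1$ with $i\neq1$ is a root of unity of $p$-power order. Formula \eqref{eq:product} now gives $\zeta_f=S\cdot T$ with $S$ root-rational and
\[
T(z)=\prod_iP(\lambda_iz^s)^{\mu_i},\qquad P(z)=\prod_{m\geqslant m_0}(1-z^{e_m})^{c_m}.
\]
The function $T$ is holomorphic and zero-free on the disc $|\lambda_1z^s|<1$.

For $|\xi|\leqslant1$ and $0<r<1$ we have $1-r\leqslant|1-(r\xi)^{e_m}|\leqslant2$. By dominated convergence,
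\[
\lim_{r\to1^-}\frac{\log|P(r\xi)|}{\log(1-r)}=\sum_{m\geqslant m_0,\ \xi^{e_m}=1}c_m .
\]
This is positive if $\xi$ is a root of unity of $p$-power order, and zero otherwise. The points $z_0$ for which $\lambda_1z_0^s$ is such a root are dense in the boundary of the disc. At each of them, only the factor with $i=1$ contributes to the limit of $\log|T(r^{1/s}z_0)|/\log(1-r)$. So $|T|$ tends radially to $0$ at all these points if $\mu_1>0$, and to $\infty$ at all of them if $\mu_1<0$. In both cases the circle is a natural boundary for $T$.

If $\zeta_f$ were holonomic, then both $\zeta_f$ and $1/S$, and hence $T$, would continue analytically along all but finitely many rays from $0$. This is a contradiction.
\end{proof}

\end{document}
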